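\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Supp}{\mathcal{S}}
\newcommand{\Ess}{\mathrm{ess}}

\title[A direct proof of the Halphen-Stolz theorem]
{A direct proof of the generalized Halphen-Stolz inversion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $y_1=\psi(x_1,\dots,x_h)$ be a Newton-Puiseux series equal to a positive
power of $x_1$ times a unit. Solving for $x_1$ produces a second
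Newton-Puiseux series. A theorem of Garc\'{\i}a Barroso, Gonz\'alez P\'erez
and Popescu-Pampu, which for $h=1$ goes back to Halphen and Stolz, relates the
essential exponents of the two series and their coefficients. We prove it by
reading one coefficient in one binomial expansion, at an exponent chosen in
the union of the two supports. The proof needs neither a calculus of
irreducible exponents nor Lagrange inversion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A plane branch different from the coordinate axes may be described by
expanding $y$ in fractional powers of $x$, or $x$ in fractional powers of $y$.
An \emph{inversion theorem} compares the two expansions. The formulae relating
their characteristic exponents are commonly credited to Abhyankar \cite{A67}
and Zariski \cite{Z68}. They can also be derived from the semigroup of the
branch \cite[Proposition 4.3]{PP03}, and they have extensions to
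quasi-ordinary series \cite{L65} and to curves with several branches
\cite[Theorem 4.5]{GGP19}.

Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu \cite{GGP} brought
back to light a stronger result, formulated by Halphen \cite{H76} and
established by Stolz \cite{S79}, which also gives the \emph{coefficients} of
the characteristic terms. Their main theorem \cite[Theorem 5.20]{GGP} extends
it to any number of variables. In that setting one works with the
\emph{essential exponents} relative to a lattice and to an additive order.

Their proof goes from a series $\eta$ to the inverted series $\xi$ in three
moves: extracting a root, passing to a reciprocal series and taking a power.
In order to follow the essential exponents through these moves, they develop a
calculus of \emph{irreducible exponents}. They show that these depend only on
the semigroup generated by the support, that they determine the essential
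exponents, that they are preserved by powers and, by means of a minimal
counterexample, that they are preserved by the passage to the reciprocal. Three
formulae for coefficients are then combined. As they point out, the
one-variable form of this calculus can be extracted from Wall's
\cite[Lemma 3.5.4]{W04}, and Abhyankar's \cite{A10} appears to take a related
approach. In one variable they give a second proof, which first computes all
the coefficients of $\xi$ by Lagrange inversion. Another way of computing all
these coefficients was later found by Yoon \cite{Y19}. We know of no other
proof of the several-variable theorem.

\medskip

\emph{Our purpose is to prove this theorem in full, by comparing $\eta$ and
$\xi$ directly.} This is done in Theorem \ref{thm:main}.

\medskip

Divide $\eta$ and $\xi$ by their initial terms, so that they become $1+P$ and
$1+Q$. The relation between $P$ and $Q$ is linear, up to products of at least
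two of their monomials. Given a group $L$, look at the least exponent outside
$L$ which occurs \emph{in $P$ or in $Q$}. No such product has this exponent,
so the corresponding coefficients of $P$ and $Q$ are non-zero multiples of
each other. Hence it occurs \emph{in $P$ and in $Q$}. Thus the formula for
the coefficients comes first, and the formula for the exponents follows from
it.

Substituting one series into the other and comparing coefficients is a
classical method, used in \cite[Proposition 3.16]{GGP}. The observation that
the least element of a set outside a group is not a sum of smaller elements of
the set is the argument of \cite[Lemma 3.10]{GGP}. What we add is to apply it
to the \emph{union} of the two supports, in an identity involving only $P$ and
$Q$. Nothing then has to be known beforehand about the support of $Q$, and all
the steps concerning irreducible exponents listed above become unnecessary.
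The only tool in the proof is the binomial series.

\medskip

Section \ref{sec:ess} fixes the vocabulary. Section \ref{sec:id} contains the
identity and the one lemma which we draw from it. In Section \ref{sec:inv} we
deduce the theorem and translate it to fractional exponents. For $h\geq 2$,
the translation printed in \cite[Corollary 5.21]{GGP} needs two corrections,
as Example \ref{ex:corr} shows; \cite[Theorem 5.20]{GGP} is not affected. Our
references to \cite{GGP} follow its arXiv version dated 3 December 2016.

\section{Newton-Puiseux series and their essential exponents}
\label{sec:ess}

This section recalls from \cite{GGP} the notions which enter the statement of
the theorem.
\medskip

We fix a field $\K$ of characteristic zero and an integer $h\geq 1$. We write
$\N=\{0,1,2,\dots\}$, $\N^*=\N\setminus\{0\}$ and $\nu=(1,0,\dots,0)\in\Q^h$.
The coordinates of $s\in\Q^h$ are $s_1,\dots,s_h$. A \textbf{lattice} is a free
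subgroup of rank $h$ of $\Q^h$.

\begin{definition}
A \textbf{Newton-Puiseux series} is a formal sum
$\psi=\sum_s[\psi]_s\,x_1^{s_1}\cdots x_h^{s_h}$, with $[\psi]_s\in\K$, whose
\textbf{support} $\Supp(\psi)=\{s : [\psi]_s\neq0\}$ lies in $\frac1N\N^h$ for
some $N\in\N^*$.
\end{definition}

\begin{definition}
An \textbf{additive order} is a translation-invariant total order $\preceq$ on
$\Q^h$. It \textbf{dominates} $\Q^h_+$ if it well-orders $\frac1N\N^h$ for each
$N\in\N^*$.
\end{definition}

All our orders will be additive and will dominate $\Q^h_+$. Such an order
satisfies:
\begin{equation}\label{eq:pos}
  0\prec s \quad\mbox{for all } s\in\N^h\setminus\{0\},
\end{equation}
since otherwise $s,2s,3s,\dots$ would be strictly decreasing.

\begin{definition}\label{def:ess}
Let $\psi\neq0$ be a Newton-Puiseux series and $M$ a lattice. The sequence
$\Ess(\psi,M,\preceq)=(\epsilon_0,\dots,\epsilon_d)$ of \textbf{essential
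exponents} is given by:
\[
  \epsilon_0=\min\Supp(\psi),\qquad
  \epsilon_k=\min\bigl(\Supp(\psi)\setminus
      (M+\Z\epsilon_0+\cdots+\Z\epsilon_{k-1})\bigr)\quad (k\geq1).
\]
The minima are taken for $\preceq$, and the sequence stops when the last set is
empty.
\end{definition}

It does stop, because the groups involved form a strictly increasing chain
inside some $\frac1N\Z^h$.

\begin{example}
For $h=1$ and $M=\Z$, the essential exponents are the characteristic
exponents, preceded by the order of $\psi$ when this order is an integer. For
instance, those of $x+x^{3/2}+x^2+x^{9/4}$ are $(1,\frac32,\frac94)$.
\end{example}

\section{An identity relating the powers of dual series}
\label{sec:id}

In this section we write the relation between the two series of the theorem as
a linear part plus a remainder, and we find exponents which cannot occur in the
remainder.
\medskip

Put $t=(t_1,t_2,\dots,t_h)$ and $u=(u_1,t_2,\dots,t_h)$.

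\begin{definition}
Two units $\tilde\eta\in\K[[t]]$ and $\tilde\xi\in\K[[u]]$ are \textbf{dual}
(relative to the first variable) if the substitutions
$u_1=t_1\,\tilde\eta(t)$ and $t_1=u_1\,\tilde\xi(u)$ are inverse to each other.
\end{definition}

From now on we fix two dual series and two integers $m,n\in\N^*$, and we set:
\begin{equation}\label{eq:setup}
  a=\tilde\eta(0),\qquad
  \eta(t)=(t_1\,\tilde\eta(t))^m,\qquad
  \xi(u)=(u_1\,\tilde\xi(u))^n.
\end{equation}
Duality gives $\tilde\xi(0)=a^{-1}$. Therefore:
\begin{equation}\label{eq:PQ}
  \eta=a^m\,t_1^m\,(1+P),\qquad \xi=a^{-n}\,u_1^n\,(1+Q),
\end{equation}
where $P\in\K[[t]]$ and $Q\in\K[[u]]$ have no constant term. Supports and
coefficients always refer to the variables $t$ for $\eta$ and $P$, and to the
variables $u$ for $\xi$ and $Q$. Let:
\[
  E=\Supp(P)\cup\Supp(Q)\ \subset\ \N^h\setminus\{0\}.
\]

\begin{lemma}\label{lem:key}
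Let $L$ be a subgroup of $\Q^h$ not containing $E$, and let
$r=\min(E\setminus L)$. Then:
\begin{equation}\label{eq:lin}
  a^{r_1}[Q]_r+\frac nm\,[P]_r=0.
\end{equation}
Consequently, $r$ is the minimum of both $\Supp(P)\setminus L$ and
$\Supp(Q)\setminus L$.
\end{lemma}

\begin{proof}
For $c\in\Q$, write $(1+P)^c=\sum_{i\geq0}\binom ci P^i$. The series
$\tilde\eta$ and $a(1+P)^{1/m}$ are equal, as they have the same $m$-th power
and the same non-zero constant term. By duality, the substitution
$u_1=a\,t_1(1+P)^{1/m}$ therefore turns $\xi$ into $t_1^n$. By \eqref{eq:PQ},
it turns $1+Q$ into $(1+P)^{-n/m}$:
\[
  1+\sum_{s\in\Supp(Q)} a^{s_1}[Q]_s\,t^s\,(1+P)^{s_1/m}=(1+P)^{-n/m}.
\]
Expand the binomials and collect the linear terms on the left:
\begin{equation}\label{eq:id}
  \sum_{s\in\Supp(Q)} a^{s_1}[Q]_s\,t^s+\frac nm\,P
  =\sum_{i\geq2}\binom{-n/m}{i}P^i
   -\sum_{\substack{s\in\Supp(Q)\\ i\geq1}}
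      \binom{s_1/m}{i}a^{s_1}[Q]_s\,t^sP^i.
\end{equation}
Every exponent on the right is a sum of at least two elements of $E$. But $r$
is not such a sum: by \eqref{eq:pos} the summands would be smaller than $r$,
hence would lie in $L$, and then so would $r$. The coefficient of $t^r$ on the
left therefore vanishes, which is \eqref{eq:lin}.

As $r\in E$, one of $[P]_r$ and $[Q]_r$ is non-zero. By \eqref{eq:lin}, both
are. So $r$ belongs to the two subsets $\Supp(P)\setminus L$ and
$\Supp(Q)\setminus L$ of $E\setminus L$, and is the minimum of each.
\end{proof}

\section{The inversion formulae}
\label{sec:inv}

We now apply Lemma \ref{lem:key} to the successive groups of Definition
\ref{def:ess}. The statement about Newton-Puiseux series then follows by
rescaling the exponents.

\subsection{The inversion theorem for entire series}
$\:$
\medskip

The main theorem of \cite{GGP}, Theorem 5.20, is the case
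$M=n\Z\times\Z^{h-1}$, $M'=m\Z\times\Z^{h-1}$ of the next statement. Our
$m,n,a,\nu$ are written there $m_1,n_1,\tilde a,\nu_1$.

\begin{theorem}\label{thm:main}
Let $\tilde\eta,\tilde\xi$ be dual series, let $m,n\in\N^*$ and define
$a,\eta,\xi$ by \eqref{eq:setup}. Let $\preceq$ be an additive order
dominating $\Q^h_+$ and let $M,M'$ be lattices with
$M+\Z\,m\nu=M'+\Z\,n\nu$. Write:
\[
  \Ess(\eta,M,\preceq)=(\epsilon_0,\dots,\epsilon_d),\qquad
  \Ess(\xi,M',\preceq)=(\epsilon'_0,\dots,\epsilon'_{d'}).
\]
Then $\epsilon_0=m\nu$, $\epsilon'_0=n\nu$, $[\xi]_{n\nu}=a^{-n}$ and $d'=d$.
Moreover, for all $k\in\{1,\dots,d\}$:
\begin{equation}\label{eq:main}
  \epsilon'_k+m\nu=\epsilon_k+n\nu
  \qquad\mbox{and}\qquad
  [\xi]_{\epsilon'_k}=-\frac nm\,a^{-n-\epsilon_{k,1}}\,[\eta]_{\epsilon_k},
\end{equation}
where $\epsilon_{k,1}$ is the first coordinate of $\epsilon_k$.
\end{theorem}

\begin{proof}
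The values of $\epsilon_0$, $\epsilon'_0$ and $[\xi]_{n\nu}$ are read from
\eqref{eq:PQ} and \eqref{eq:pos}. Let $k\geq1$. Assume by induction that both
sequences are defined up to the index $k-1$ and that:
\[
  M+\Z\epsilon_0+\cdots+\Z\epsilon_{k-1}
  =M'+\Z\epsilon'_0+\cdots+\Z\epsilon'_{k-1}.
\]
For $k=1$ this is the hypothesis on $M$ and $M'$. Call this group $L$. It
contains $m\nu$ and $n\nu$, so \eqref{eq:PQ} gives:
\[
  \Supp(\eta)\setminus L=m\nu+(\Supp(P)\setminus L),\qquad
  \Supp(\xi)\setminus L=n\nu+(\Supp(Q)\setminus L).
\]
If $E\subset L$, both sets are empty and $d=d'=k-1$. Otherwise, Lemma
\ref{lem:key} shows that $\epsilon_k=m\nu+r$ and $\epsilon'_k=n\nu+r$, where
$r=\min(E\setminus L)$, and that:
\[
  [\xi]_{\epsilon'_k}=a^{-n}[Q]_r=-\frac nm\,a^{-n-r_1}[P]_r
  =-\frac nm\,a^{-n-r_1-m}\,[\eta]_{\epsilon_k}.
\]
This proves \eqref{eq:main}. At the next step both groups are equal to
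$L+\Z r$, which completes the induction.
\end{proof}

\subsection{The inversion theorem for Newton-Puiseux series}
$\:$
\medskip

Choose $n_2,\dots,n_h\in\N^*$ and consider:
\[
  \psi=\eta(x_1^{1/n},x_2^{1/n_2},\dots,x_h^{1/n_h}),\qquad
  \chi=\xi(y_1^{1/m},x_2^{1/n_2},\dots,x_h^{1/n_h}).
\]
A power series $f(x_1,y_1,x_2,\dots,x_h)$ vanishes for $y_1=\psi$ if and only
if it vanishes for $x_1=\chi$. Indeed, both conditions say that
$f(t_1^n,u_1^m,t_2^{n_2},\dots,t_h^{n_h})=0$ when $u_1=t_1\tilde\eta(t)$. If
$\K$ is algebraically closed, every Newton-Puiseux series which is a positive
power of $x_1$ times a unit is such a $\psi$: one gets $\tilde\eta$ as an
$m$-th root of the unit, and $\tilde\xi$ from the formal inverse function
theorem.

Since $x_1$ is $y_1^{n/m}$ times a unit, the exponents of $\psi$ and $\chi$ are
to be compared through the map $T(s)=(\frac nm s_1,s_2,\dots,s_h)$. Given an
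additive order $\preceq$ dominating $\Q^h_+$, define another one by:
\[
  T(\alpha)\preceq' T(\beta)\iff\alpha\preceq\beta.
\]
The two orders coincide if $h=1$, and more generally if $\preceq$ is
lexicographic.

\begin{corollary}[{\bf The generalized Halphen-Stolz inversion theorem}]
\label{cor:NP}
Write:
\[
  \Ess(\psi,\Z^h,\preceq)=(e_0,\dots,e_d),\qquad
  \Ess(\chi,\Z^h,\preceq')=(e'_0,\dots,e'_{d'}).
\]
Then $e_0=\frac mn\nu$, $e'_0=\frac nm\nu$, $[\chi]_{e'_0}=a^{-n}$ and $d'=d$.
Moreover, for all $k\in\{1,\dots,d\}$:
\begin{gather}
  m(1+e'_{k,1})=n(1+e_{k,1}),\qquad
  e'_{k,i}=e_{k,i}\quad(2\leq i\leq h),\label{eq:NPexp}\\
  [\chi]_{e'_k}=-\frac nm\,a^{-n(1+e_{k,1})}\,[\psi]_{e_k}.\label{eq:NPcoef}
\end{gather}
\end{corollary}

\begin{proof}
Let $D=\mathrm{diag}(n,n_2,\dots,n_h)$ and $D'=\mathrm{diag}(m,n_2,\dots,n_h)$,
so that $[\psi]_s=[\eta]_{Ds}$ and $[\chi]_s=[\xi]_{D's}$. As $D=D'T$, the
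image of $\preceq$ by $D$ equals the image of $\preceq'$ by $D'$. It is an
additive order dominating $\Q^h_+$. Apply Theorem \ref{thm:main} to this order
and to $M=D\Z^h$, $M'=D'\Z^h$. This is allowed because:
\[
  M+\Z\,m\nu=\gcd(m,n)\Z\times n_2\Z\times\cdots\times n_h\Z=M'+\Z\,n\nu.
\]
The maps $D$ and $D'$ transport all the data of Definition \ref{def:ess}, so
$\epsilon_k=De_k$ and $\epsilon'_k=D'e'_k$. The first equality of
\eqref{eq:main} becomes $D'(e'_k+\nu)=D(e_k+\nu)$, which is \eqref{eq:NPexp}.
The second one becomes \eqref{eq:NPcoef}.
\end{proof}

For $h=1$ this is the theorem of Halphen and Stolz, in the form
\cite[Corollary 4.5]{GGP}. For $h\geq2$ it differs in two ways from
\cite[Corollary 5.21]{GGP}. That statement uses the same order for $\psi$ and
$\chi$, and it has the vector equality $m(\nu+e'_k)=n(\nu+e_k)$ in place of
\eqref{eq:NPexp}. Both changes are necessary:

\begin{example}\label{ex:corr}
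Take $\psi=x_1^5\,(1+x_2^{1/2}+x_1x_2^{1/4})$, with $m=5$, $n=1$, $n_2=4$ and
$a=1$. Then $P=t_2^2+t_1t_2$. By \eqref{eq:id}, $Q=-\frac15(t_2^2+u_1t_2)$ up
to terms of total degree at least $4$. Hence:
\[
  \chi=y_1^{1/5}\Bigl(1-\tfrac15\,y_1^{1/5}x_2^{1/4}-\tfrac15\,x_2^{1/2}
  +\cdots\Bigr),
\]
where the dots stand for terms of total degree at least $4/5$.

Order the exponents of both series by total degree, breaking ties
lexicographically. The essential exponents relative to $\Z^2$ are then
$(5,0),(5,\frac12),(6,\frac14)$ for $\psi$, but only
$(\frac15,0),(\frac25,\frac14)$ for $\chi$, whose support lies in
$\frac15\Z\times\frac14\Z$. So $d'=d$ may fail if $\preceq'$ is replaced by
$\preceq$.

Use instead the lexicographic order, for which $\preceq$ and $\preceq'$ agree.
Then $e_1=(5,\frac12)$ and $e'_1=(\frac15,\frac12)$. The vectors
$m(\nu+e'_1)=(6,\frac52)$ and $n(\nu+e_1)=(6,\frac12)$ agree only in their
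first coordinate.
\end{example}

\begin{remark}
The invariance of irreducible exponents under duality, which is a prerequisite
in \cite{GGP}, is a by-product of \eqref{eq:id}. Call an element of $E$
irreducible if it is not a sum of two or more elements of $E$. By
\eqref{eq:id}, every irreducible $r$ satisfies \eqref{eq:lin}, hence lies in
$\Supp(P)\cap\Supp(Q)$. Since each element of $E$ is a sum of irreducible ones,
$\Supp(P)$ and $\Supp(Q)$ generate the same semigroup. For $m=n=1$, equation
\eqref{eq:lin} reads $[\tilde\xi]_r=-a^{-r_1-2}[\tilde\eta]_r$, and one
recovers \cite[Proposition 5.12 (2)]{GGP}.
\end{remark}

\end{document}
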